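# A short proof of the Klausner–Weinert theorem on polarised partitions of countable orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klausner and Weinert extended a polarised partition theorem of Jones from the natural numbers to the rationals. They also showed that, at the unbounding number, it holds for exactly five countable order types up to equimorphism. We give an elementary, self-contained proof of both results. The positive half is a single tower construction. The negative half rests on the compactness of $[0,1]$.

## 1. The theorem and its history

We work in ZFC. For order types, $\varphi\le\psi$ means that $\varphi$ embeds in $\psi$. Two types are *equimorphic* if each embeds in the other. The type of $\mathbb Q$ is $\eta$. Call a type *basic* if it is equimorphic to one of $0,1,\omega,\omega^*,\eta$.

Let $L$ have type $\varphi$, and let $\lambda,\alpha$ be ordinals. We describe a colouring $c\colon\lambda\times L\to2$ by its *rows* $A_\xi=\{x\in L:c(\xi,x)=1\}$. The relation
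$$\begin{pmatrix}\lambda\\ \varphi\end{pmatrix}\longrightarrow\begin{pmatrix}\lambda&\alpha\\ \varphi&\varphi\end{pmatrix}$$
says that for every choice of rows there is a set $Y\subseteq L$ of type $\varphi$ satisfying one of the following:

* **(0)** $Y\cap A_\xi=\varnothing$ for all $\xi$ in some set of type $\lambda$;
* **(1)** $Y\subseteq A_\xi$ for all $\xi$ in some set of type $\alpha$.

As usual, $\subseteq^*$ and $\le^*$ allow finitely many exceptions. A *tower* is a $\subseteq^*$-decreasing transfinite sequence of infinite subsets of a countable set. A *pseudointersection* of a tower is an infinite set almost contained in each term. The cardinal $\mathfrak t$ is the least length of a tower with no pseudointersection. The cardinal $\mathfrak b$ is the least size of a $\le^*$-unbounded family of functions $\omega\to\omega$.

**Theorem** (Klausner–Weinert [7]). *Let $\varphi$ be a countable order type.*

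**(A)** *If $\varphi$ is basic, $\kappa$ is a cardinal of uncountable cofinality, and $\alpha<\min(\mathfrak t,\operatorname{cf}\kappa)$ is an ordinal, then*
$$\begin{pmatrix}\kappa\\ \varphi\end{pmatrix}\longrightarrow\begin{pmatrix}\kappa&\alpha\\ \varphi&\varphi\end{pmatrix}.$$
*In particular, this holds for $\kappa=\mathfrak b$ and all $\alpha<\mathfrak t$.*

**(B)** *If $\varphi$ is not basic and $\lambda$ is an ordinal of cofinality $\mathfrak b$, then*
$$\begin{pmatrix}\lambda\\ \varphi\end{pmatrix}\not\longrightarrow\begin{pmatrix}\lambda&1\\ \varphi&\varphi\end{pmatrix}.$$
*In particular, this holds for $\lambda=\mathfrak b$.*

This statement contains the central results of [7]: Theorem 6.7, Corollary 6.8, Theorem 6.17 and Corollary 6.18, in the numbering of the arXiv version. Theorem 6.17 is phrased there for "typewise decomposable" types, and Section 5 checks that (B) covers them. We omit the unneeded hypothesis $\kappa\le\mathfrak c$.

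### Previous proofs

For $\varphi=\omega$, part (A) was proved by Erdős and Rado [4] for $\kappa=\omega_1$ and $\alpha=\omega$. Szemerédi (unpublished) proved it under Martin's Axiom for $\kappa=\mathfrak c$ and cardinals $\alpha$. Jones [6] proved it for regular uncountable $\kappa\le\mathfrak c$ and ordinals $\alpha<\min(\mathfrak p,\kappa)$, where $\mathfrak p$ is the pseudointersection number.

The only proof of the full theorem that I know is the one in [7].

* Its positive half follows and partly simplifies Jones's argument. It uses a maximal filter base, a chain of elementary submodels, and Bell's theorem [2] applied to a $\sigma$-centred forcing. The Malliaris–Shelah theorem $\mathfrak p=\mathfrak t$ [8] then gives the stated bound.
* Its negative half uses Orr's theorem [9] on sums of finite orders. The classification also needs the list of countable typewise indecomposable types, which is deduced from Hausdorff's structure theorem for scattered orders [5].

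### What is new

The contribution of this note is the proof, which uses none of those tools. For (A), we build countable blocks of rows, each of which can absorb a finite error. This turns almost-inclusion into true inclusion, so a tower suffices. For (B), we find a real number that every copy of the order must approach, and use sequences converging to it as rows.

Beyond elementary set theory, we assume only the compactness of $[0,1]$ and Cantor's theorems that every countable order embeds in $\mathbb Q$ and that every nonempty countable dense order without endpoints has type $\eta$.

Several ingredients have known sources. Lemma 1 is classical, with $\mathfrak t\le\mathfrak b$ going back to Rothberger; see [3]. Lemma 2 is due to Balcar, Hernández-Hernández and Hrušák [1]. The counting over intervals, the use of a distinguished row, and colouring by an unbounded family have counterparts in [6, 7]. The alternating choice of points and rows is a standard diagonal argument. The Claim in Section 4 is an easy relative of Jullien's theorem on indecomposable scattered orders and uses the same splitting argument; see [10, Chapter 10]. Everything we need from these sources is proved below.

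## 2. Two standard lemmas

**Lemma 1.** *The cardinal $\mathfrak b$ is regular and uncountable, and $\mathfrak t\le\mathfrak b$.*

*Proof.* A countable family $\{f_k\}$ is bounded by $n\mapsto\max_{k\le n}f_k(n)$. A union of fewer than $\mathfrak b$ bounded families is bounded, since we can bound their bounds. This proves the first assertion.

Let $f_i$ $(i<\beta)$ be functions, where $\beta<\mathfrak t$. We show that they are bounded, and may assume they are nondecreasing. Write $X(n)$ for the $n$-th element of an infinite set $X\subseteq\omega$. Build a tower $(X_i)_{i<\beta}$ with $X_i(n)\ge f_i(2n)$ for all $n$, at each stage thinning out a pseudointersection of the earlier terms. Let $X$ be a pseudointersection of this tower. If $|X\setminus X_i|=k$, then for $n\ge2k$,
$$X(n)\ge X_i(n-k)\ge f_i(2n-2k)\ge f_i(n).\qquad\square$$

From now on, *dense* means dense in $\mathbb Q$, and $I_0,I_1,\dots$ lists the intervals $(r,s)\cap\mathbb Q$ with rational $r<s$.

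**Lemma 2.** *Let $D\subseteq\mathbb Q$ be dense. Every tower $(C_i)_{i<\beta}$ of dense subsets of $D$ with $\beta<\mathfrak t$ has a dense pseudointersection contained in $D$.*

*Proof.* For each $n$, take a pseudointersection $\{p(n,k):k<\omega\}\subseteq D\cap I_n$ of $(C_i\cap I_n)_{i<\beta}$, listed without repetition. Choose $f_i(n)$ so that $p(n,k)\in C_i$ for all $k\ge f_i(n)$. By Lemma 1 there is $g$ with $f_i\le^*g$ for all $i$. The set $\{p(n,g(n)):n<\omega\}$ meets every $I_n$ and is almost contained in every $C_i$. $\square$

## 3. Proof of (A)

First let $L=\mathbb Q$. Fix rows $A_\xi$ $(\xi<\kappa)$ for which (0) fails. We prove (1). "Almost all" will mean "all but fewer than $\kappa$". Since $\operatorname{cf}\kappa>\omega$, countably many conditions that each hold for almost all $\xi$ hold simultaneously for almost all $\xi$.

**Step 1: a typical row.** If $B$ is dense, then each $B\cap I_n$ has type $\eta$, so it meets $A_\xi$ for almost all $\xi$. Hence $B\cap A_\xi$ is dense for almost all $\xi$.

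Call a finite set $F\subseteq\mathbb Q$ *rare* if $F\subseteq A_\xi$ for fewer than $\kappa$ indices $\xi$. There are only countably many finite sets, so almost all rows have no rare subset. Almost all rows are also dense, by the case $B=\mathbb Q$ above. Fix a row $D=\{d_0,d_1,\dots\}$ with both properties. Then:

> $(*)$ If $B$ is dense and $F\subseteq D$ is finite, there are $\kappa$ many $\xi$ such that $F\subseteq A_\xi$ and $B\cap A_\xi$ is dense.

**Step 2: one block of rows.** *For every dense $B\subseteq D$ and every $\gamma<\kappa$, there are a dense $C\subseteq B$ and a countable $S\subseteq\kappa\setminus\gamma$ such that*

> $(\dagger)$ every $Y\subseteq D$ with $Y\subseteq^*C$ is contained in $A_\xi$ for some $\xi\in S$.

Put $B_0=B$. Given a dense $B_n\subseteq B$, pick $q_n\in B_n\cap I_n$. By $(*)$, choose $\xi_n\ge\gamma$ so that
$$\{d_0,\dots,d_n,q_0,\dots,q_n\}\subseteq A_{\xi_n}\quad\text{and}\quad B_{n+1}:=B_n\cap A_{\xi_n}\text{ is dense}.$$
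Let $C=\{q_n:n<\omega\}$, which is dense, and let $S=\{\xi_n:n<\omega\}$. For $k>n$ we have $q_k\in B_{n+1}\subseteq A_{\xi_n}$. Therefore
$$C\cup\{d_0,\dots,d_n\}\subseteq A_{\xi_n}\quad\text{for every }n.$$
Any $Y$ as in $(\dagger)$ is contained in the left-hand side for large $n$. This proves $(\dagger)$.

**Step 3: $\alpha$ blocks.** We recursively choose pairs $(C_i,S_i)$ as in Step 2, for $i<\alpha$, so that the $C_i$ form a tower and each $S_i$ lies entirely above the earlier ones. At stage $i$, Lemma 2 gives a dense pseudointersection $B\subseteq D$ of $(C_j)_{j<i}$. The set $\bigcup_{j<i}S_j$ has size less than $\operatorname{cf}\kappa$, so it is contained in some $\gamma<\kappa$. Apply Step 2 to $B$ and $\gamma$ to obtain $(C_i,S_i)$.

Finally, Lemma 2 gives a dense pseudointersection $Y\subseteq D$ of $(C_i)_{i<\alpha}$. By $(\dagger)$, for each $i<\alpha$ there is $\zeta_i\in S_i$ with $Y\subseteq A_{\zeta_i}$. The $\zeta_i$ strictly increase and $Y$ has type $\eta$. Thus (1) holds.

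**The other basic types.** If $\varphi$ is equimorphic to $\eta$, apply the result to a copy of $\mathbb Q$ in $L$, and then take a copy of $L$ in $Y$.

The remaining basic types are exactly $0,1,\omega,\omega^*$. For $\omega$ and $\omega^*$, transfer the rows along any bijection between $L$ and $\mathbb Q$. The resulting $Y$ is infinite, so it has type $\varphi$ in $L$. For $\varphi=1$ use the pigeonhole principle. For $\varphi=0$, alternative (0) always holds.

Lemma 1 shows that $\kappa=\mathfrak b$ and any $\alpha<\mathfrak t$ satisfy the hypotheses of (A). $\square$

## 4. Proof of (B)

Realise $\varphi$ as a set $L\subseteq[0,1]$. A *copy* is a subset of $L$ of type $\varphi$. Call a subset of $L$ *small* if it contains no copy.

If $L$ is the union of two small sets, take every row equal to the first of them. Then both (0) and (1) fail, and we are done.

So assume that $L$ is not such a union. Then no copy is either, and therefore **finite unions of small sets are small**. Since $\varphi\ne0,1$, singletons are small. Hence finite sets are small and $L$ is infinite. Since $\varphi\ne\omega,\omega^*$, sets of type $\omega$ or $\omega^*$ are also small.

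**Step 1: a point that every copy approaches.** There is $z\in[0,1]$ such that each of the sets
$$U_n=\{x\in L:|x-z|<2^{-n}\}$$
contains a copy. Otherwise, by compactness, finitely many small sets would cover $L$.

**Claim.** *Every copy meets every $U_n$.*

*Proof.* Otherwise some $L\setminus U_n$ is not small, so its part to the left or its part to the right of $U_n$ contains a copy. As $U_n$ also contains a copy, $\varphi+\varphi\le\varphi$. Hence
$$\varphi+1+\varphi\le\varphi+\varphi+\varphi\le\varphi.$$
Thus inside any copy we can find a point with a copy on each side of it. Repeat this inside both of those copies, and so on. The chosen points are ordered like the dyadic rationals in $(0,1)$. So $\eta\le\varphi\le\eta$, contradicting that $\varphi$ is not basic. $\square$

**Step 2: the rows.** Choose functions $f_\xi\colon\omega\to\omega$ $(\xi<\lambda)$ such that

> $(\ddagger)$ for every $g\colon\omega\to\omega$, the set $\{\xi:f_\xi\le^*g\}$ is bounded in $\lambda$.

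To do so, take an unbounded family $(h_\nu)_{\nu<\mathfrak b}$ and an increasing sequence $(\mu_\nu)_{\nu<\mathfrak b}$ cofinal in $\lambda$. Let $f_\xi$ be a $\le^*$-bound for the fewer than $\mathfrak b$ functions $h_\nu$ with $\mu_\nu\le\xi$. Given $g$, some $h_\nu\not\le^*g$, and then $f_\xi\not\le^*g$ for all $\xi\ge\mu_\nu$.

Enumerate $L=\{x_k:k<\omega\}$ and define
$$A_\xi=\bigcup_{n<\omega}\{x_k\in U_n:k\le f_\xi(n)\}.$$

*Alternative (1) fails.* The $U_n$ decrease, so $A_\xi\setminus U_n$ is finite for every $n$. Hence the part of $A_\xi$ below $z$ is finite or of type $\omega$, and the part above $z$ is finite or of type $\omega^*$. These two parts and $A_\xi\cap\{z\}$ are small, so $A_\xi$ contains no copy.

*Alternative (0) fails.* Let $Y$ be a copy. By the Claim, we can choose $g(n)$ with $x_{g(n)}\in Y\cap U_n$ for every $n$. If $Y\cap A_\xi=\varnothing$, then $f_\xi(n)<g(n)$ for all $n$. By $(\ddagger)$, the set of such $\xi$ is bounded in $\lambda$, so its type is less than $\lambda$.

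Finally, $\lambda=\mathfrak b$ satisfies the hypothesis of (B) by Lemma 1. $\square$

## 5. Two remarks

**Typewise decomposable types.** In [7], $\varphi$ is called *typewise decomposable* if it is the type of an ordered sum $\sum_{t\in T}P_t$ but embeds neither in $T$ nor in any $P_t$. Theorem 6.17 of [7] is the negative relation in (B) for countable types of this kind. It follows from (B) because no basic type is typewise decomposable.

To see this, suppose that such a sum contains a set $Y$ of type $\psi\in\{0,1,\omega,\omega^*,\eta\}$. It suffices to embed $\psi$ in $T$ or in some $P_t$. If $Y$ meets each $P_t$ at most once, then $\psi$ embeds in $T$; this covers $0$ and $1$. If $\psi=\eta$ and some $P_t$ contains two points of $Y$, then it contains the open interval of $Y$ between them, which has type $\eta$. If $\psi$ is $\omega$ or $\omega^*$, then either some $Y\cap P_t$ is infinite or $Y$ meets infinitely many $P_t$. Then $\psi$ embeds in that $P_t$ or in $T$, respectively.

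**The same classification holds at the dominating number $\mathfrak d$.** The proof of (B) used the hypothesis on $\lambda$ only to obtain $(\ddagger)$. For $\lambda=\mathfrak d$, take a dominating family $(h_\nu)_{\nu<\mathfrak d}$. No proper initial segment of it is dominating, so we can choose $f_\xi$ with $f_\xi\not\le^*h_\nu$ for all $\nu\le\xi$. This gives $(\ddagger)$. Since $\operatorname{cf}\mathfrak d\ge\mathfrak b$ [3, Theorem 2.4], part (A) also applies to $\kappa=\mathfrak d$. Hence, for countable $\varphi$ and $1\le\alpha<\mathfrak t$,
$$\begin{pmatrix}\mathfrak d\\ \varphi\end{pmatrix}\longrightarrow\begin{pmatrix}\mathfrak d&\alpha\\ \varphi&\varphi\end{pmatrix}\quad\text{if and only if $\varphi$ is basic.}$$

## References

1. B. Balcar, F. Hernández-Hernández and M. Hrušák, *Combinatorics of dense subsets of the rationals*, Fund. Math. **183** (2004), 59–80.
2. M. G. Bell, *On the combinatorial principle $P(\mathfrak c)$*, Fund. Math. **114** (1981), 149–157.
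3. A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010, 395–489.
4. P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. **62** (1956), 427–489.
5. F. Hausdorff, *Grundzüge einer Theorie der geordneten Mengen*, Math. Ann. **65** (1908), 435–505.
6. A. L. Jones, *On a result of Szemerédi*, J. Symb. Logic **73** (2008), 953–956.
7. L. D. Klausner and T. Weinert, *The polarised partition relation for order types*, Q. J. Math. **71** (2020), 823–842; arXiv:1810.13316.
8. M. Malliaris and S. Shelah, *General topology meets model theory, on $\mathfrak p$ and $\mathfrak t$*, Proc. Natl. Acad. Sci. USA **110** (2013), 13300–13305.
9. J. L. Orr, *Shuffling of linear orders*, Canad. Math. Bull. **38** (1995), 223–229.
10. J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.
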